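\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Edge Density Bound for Network Formation\\
under Random Attack and Probabilistic Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a game in which $n$ agents buy links in order to reach one
another, after which an infection starts at a random agent and crosses each
link with probability $p$. Chen, Jabbari, Kearns, Khanna and Morgenstern
proved that the equilibrium networks of this game have $O(n\log n/p)$ edges.
Their proof extracts a subgraph with a large minimum cut and applies a network
reliability theorem of Alon. We give a short, self-contained proof that needs
neither step. It rests on the fact that a graph on $n$ vertices has at most
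$n-1$ bridges, and it gives an explicit bound for every $n$, every $p$ and
every edge cost.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reachability game, agents pay for links and are rewarded with the size of
their connected component. When links can also carry an infection, a second
route between two agents has two effects. It may keep them in contact after
others have died, and it may bring the infection to them. It is therefore
unclear how many links selfish agents will build.

Without an attack, the nonempty equilibrium networks are trees, as shown by
Bala and Goyal~\cite{BG}. Goyal et al.~\cite{GJKKM} added an attack that
spreads deterministically, along with the option to immunize, and proved a
bound of $2n-4$ edges for $n\ge4$. Chen et al.~\cite{CJKKM} studied a random
attack that spreads as an independent cascade~\cite{KKT03} with probability
$p$. Their main theorem (Theorem~1 of~\cite{CJKKM}, restated there as
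Theorem~3) bounds the number of edges in equilibrium by $O(n\log n/p)$ when the
cost of an edge is a constant.

\medskip
\noindent\textbf{Our Results and Techniques}\quad
We give a simpler proof of that theorem, in the following explicit form.

\begin{thm}
\label{thm:main}
Let $n\ge2$, let $p\in(0,1]$ be the probability of spread, and let $c>0$ be
the cost of an edge. If $G=(V,E)$ is an equilibrium network with $n$ players,
then
\[
|E|\;\le\;\frac{2(n-1)}{p}\,
\Bigl\lceil\log_2\Bigl(1+\frac nc\Bigr)\Bigr\rceil .
\]
In particular, $|E|=O(n\log n/p)$ for constant $c$, uniformly in $p$.
\end{thm}

The original proof first cuts a dense network recursively until it finds an
induced subgraph with minimum cut $\Omega(\log n/p)$. It then invokes Alon's
theorem~\cite{Alon} to show that an infection entering this subgraph almost
always kills all of it. Finally, it finds a player on a cycle of the subgraph
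who gains by dropping an edge.

We keep the deviation, but observe that it only requires the \emph{two
endpoints of one edge} to live or die together. This is much easier to arrange
than the connectivity of a whole subgraph. In equilibrium, each edge must lack
a detour of infection-carrying edges with probability at least $c/n$. If edges
are sampled at a rate $q$ that is smaller than $p$ by a logarithmic factor,
this probability rises to at least $1/2$. Each edge is then a bridge of the
sample with probability at least $q/2$. There are fewer than $n$ bridges, so
$|E|<2n/q$.

\medskip
\noindent\textbf{Organization}\quad
Section~\ref{sec:model} defines the game and reviews earlier work.
Section~\ref{sec:density} contains the entire proof, and
Section~\ref{sec:conclusions} discusses its reach and its limits.

\section{Model}
\label{sec:model}

We use the model of~\cite{CJKKM}. The players form a set $V$ of size $n$.
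Each player $u$ chooses a set $s_u\subseteq V\setminus\{u\}$ and pays $c$ for
an edge to each member of $s_u$. The purchased edges form a simple undirected
graph $G=(V,E)$.

For a graph $H$ and $q\in[0,1]$, let $H[q]$ be the random spanning subgraph
that retains each edge of $H$ independently with probability $q$. The attack
picks a uniformly random vertex, independently of $G[p]$, and kills its
component in $G[p]$. This is the description of the independent cascade given
in~\cite[Section~2]{CJKKM}.

The \emph{benefit} of a killed player is $0$. The benefit of a survivor is the
size of her component in the subgraph of $G$ induced by the survivors. The
\emph{utility} of $u$ is her expected benefit minus $c|s_u|$. We call $G$ an
\emph{equilibrium network} if it arises from choices $(s_u)_{u\in V}$ under
which no player can strictly raise her utility by changing only her own set.

\subsection{Related Work}
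\label{sec:related}

The closest work is~\cite{CJKKM}, which is the source of the theorem and of
the idea of dropping an edge whose endpoints share their fate. Our
Lemma~\ref{lem:drop} is a quantitative, single-edge version of their Lemma~3.
That paper also has separate results on social welfare and on the regime
$p<1/n$, which we do not revisit. The recent account of Doubez, Lenzner and
Wunderlich~\cite{DLW} reports the same $O(n\log n)$ bound for this game, and
we know of no other proof of it.

Our two probabilistic tools are classical. Lemma~\ref{lem:bridges} is a form
of the unweighted sampling lemma of Karger, Klein and Tarjan~\cite{KKT95},
which says that in expectation at most $n/q$ edges of $G$ join different
components of $G[q]$. The counting proof below is in the spirit of Chan's
backwards analysis~\cite{Chan}. Lemma~\ref{lem:sprinkle} is the standard
amplification by independent copies, or sprinkling, as used for example by
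Bollob\'as and Thomason~\cite{BT}. We prove both lemmas in full.

Related ideas appear in work on graph cuts. Ghaffari and Kuhn~\cite{GK} expose
a sample in layers to prove that a graph with a large minimum cut stays
connected. Goel, Kapralov and Khanna~\cite{GKK} estimate the strength of an
edge by testing whether its endpoints stay connected in random samples. Our
contribution is to apply the two classical tools to one edge at a time, which
removes cuts from the equilibrium argument altogether.

\section{Edge Density}
\label{sec:density}

Fix a graph $G=(V,E)$ on $n$ vertices. For an edge $e=(u,v)\in E$ and
$q\in[0,1]$, define
\[
f_e(q)=\Pr\bigl[\,\text{$(G-e)[q]$ contains no path from $u$ to $v$}\,\bigr].
\]
We prove three facts about this quantity. The first two hold in every graph,
and only the third involves the game. We begin by showing that $f_e(q)$ is
small on average when $G$ is dense.

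\begin{lemma}
\label{lem:bridges}
For every $q\in(0,1]$, we have $\sum_{e\in E}f_e(q)\le(n-1)/q$.
\end{lemma}

\begin{proof}
An edge $e$ is a bridge of $G[q]$ exactly when $e$ is retained and the other
retained edges do not connect its endpoints. These two events are independent,
so $\sum_e q f_e(q)$ is the expected number of bridges of $G[q]$. A bridge lies
on no cycle, so the bridges form a forest and number at most $n-1$.
\end{proof}

Next, raising the sampling rate makes $f_e$ decay exponentially.

\begin{lemma}
\label{lem:sprinkle}
For every $e\in E$ and every integer $t\ge1$, we have $f_e(p)\le f_e(p/t)^t$.
\end{lemma}

\begin{proof}
The union of $t$ independent copies of $(G-e)[p/t]$ is distributed as
$(G-e)[p']$, where $p'=1-(1-p/t)^t\le p$. If the endpoints of $e$ are
disconnected in the union, they are disconnected in every copy. Hence
$f_e(p')\le f_e(p/t)^t$. Also $f_e(p)\le f_e(p')$, since retaining more edges
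cannot destroy a path.
\end{proof}

Finally, nobody pays for an edge whose $f_e(p)$ is too small.

\begin{lemma}
\label{lem:drop}
If $G$ is an equilibrium network, then $f_e(p)\ge c/n$ for every $e\in E$.
\end{lemma}

\begin{proof}
Let $u$ be a buyer of $e=(u,v)$. She is the only buyer, since otherwise she
could save $c$ without changing the graph. By dropping $e$ she therefore saves
$c$ and turns $G$ into $G-e$. Run the attack on both networks with the same
starting vertex and the same retained edges outside $e$.

Suppose some path $P$ of retained edges joins $u$ to $v$ without using $e$.
Then $e$ has no effect on which vertices the retained edges connect, so the
same vertices die in both networks. Moreover, either all of $P$ dies or all of
$P$ survives. If $P$ dies, the benefit of $u$ is $0$ in both networks. If $P$
survives, it can replace $e$ in any walk among survivors, so the benefit of
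$u$ is again the same in both.

Thus $u$ can lose benefit only when there is no such path. This has
probability $f_e(p)$, and she then loses at most $n$. As dropping $e$ is not
profitable, $c\le nf_e(p)$.
\end{proof}

The theorem follows by combining the three inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil\log_2(1+n/c)\rceil\ge1$. By Lemmas~\ref{lem:sprinkle}
and~\ref{lem:drop}, every edge $e$ satisfies
\[
f_e(p/t)^t\;\ge\;f_e(p)\;\ge\;c/n\;\ge\;2^{-t},
\]
so $f_e(p/t)\ge1/2$. Lemma~\ref{lem:bridges} with $q=p/t$ now gives
$|E|/2\le(n-1)t/p$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The edge density bound follows from counting the bridges of one random
subgraph. The proof uses little about the game. It applies to any network in
which no player gains by dropping a single edge, and the starting vertex of
the attack may follow any fixed distribution.

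Chen et al.\ ask whether the logarithmic factor can be removed for constant
$c$ and $p<1$. We do not settle this, and the inequality of
Lemma~\ref{lem:drop} cannot settle it alone. Indeed, let
$d=\lfloor\log(n/c)/\log(1/(1-p))\rfloor$, and pack the vertex set with
disjoint cliques of size $d+2$, leaving any remaining vertices isolated. This
graph has $\Omega(n\log n)$ edges, and each of them satisfies
$f_e(p)\ge(1-p)^d\ge c/n$. A linear bound would need more information about
equilibria, such as the protection from infection that a player gains by
dropping an edge, which Lemma~\ref{lem:drop} ignores.

\end{document}
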